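\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bx}{\boxtimes}
\DeclareMathOperator{\tr}{tr}

\title[Invariance of the 1,2-coloured HOMFLY-PT link homology]{A short proof of the invariance of the 1,2-coloured HOMFLY-PT link homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof that the 1,2-coloured HOMFLY-PT homology of Mackaay, Sto\v si\'c and Vaz is a link invariant. We write the complex of a crossing as the exterior algebra of a single module. Sliding a vertex past a crossing then comes down to one division with remainder.
\end{abstract}

\maketitle

\section{Introduction}

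In this paper we reprove the theorem of Mackaay, Sto\v si\'c and Vaz~\cite{MSV} that the 1,2-coloured HOMFLY-PT homology, with its three absolute gradings, depends only on the coloured link and not on a braid presentation of it.

The original proof uses three direct sum decompositions of square webs and two sliding lemmas checked on generators. It also uses a calculation of the partial Hochschild homology of three webs, and the uncoloured theorem of Khovanov and Rozansky~\cite{KR,Kh}. Later proofs cover all colours by using more theory. Webster and Williamson~\cite{WW} work with mixed equivariant sheaves. Cautis~\cite{C} takes the braid relations and the sliding of vertices past crossings from the theory of categorical $sl(n)$ actions~\cite{CK}; see also~\cite{RT,HRW}. Once vertices are known to slide, it is well understood how to reduce to the colour 1, so the sliding is the main difficulty.

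Our simplification concerns this step. The complex of a negative crossing turns out to be
\[
\Lambda_Z\bigl(Z[t]/(B,D)\bigr),\qquad d\omega=\omega\wedge 1,
\]
where $Z$ is the ring of the dumbbell web and $B,D$ are monic polynomials attached to the two right ends. With this description there is one sliding lemma, and its proof needs no square decompositions and no case distinctions. The same lemma gives the third Reidemeister move for the colour 1, and we do not assume the uncoloured theorem. We use only Markov's theorem, classical facts about braids and symmetric polynomials, and elementary homological algebra.

Several ingredients come from earlier work. Lemma~\ref{lem:wedge} is a small variation on the description of exterior powers by Laksov and Thorup~\cite{LT}. Chuang and Rouquier~\cite[Theorem 6.6]{CR} used exterior powers and a Koszul complex to study the Rickard complex of a minimal categorification. Lemma~\ref{lem:contract} corresponds to a known contractibility of shifted Rickard complexes~\cite{HRW}. Creating digons and cancelling the resulting factor is the method of~\cite{MOY,MSV}, and its use for the second Markov move follows~\cite{Wu,WW,C}. The statements for the colour 1 are due to Rouquier~\cite{Ro} and to Khovanov and Rozansky. What we believe to be new is the displayed description of a crossing and the proof of Lemma~\ref{lem:slide} based on it.

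Section~\ref{sec:webs} is about webs and exterior powers. Section~\ref{sec:homology} defines the homology and states the theorem. Sections~\ref{sec:R} and~\ref{sec:Markov} treat the Reidemeister and Markov moves. We allow arbitrary positive labels throughout, since the proof is the same for all of them.

\section{The bimodules of the MOY calculus}\label{sec:webs}

Let $R=\bC[x_1,\dots,x_n]$ and let $t$ be one more variable. All these variables have $q$-degree 2, and $\{k\}$ raises the $q$-degree by $k$. For $\ba=(a_1,\dots,a_k)$ with sum $n$, let $R_\ba\subset R$ consist of the polynomials which are symmetric in the first $a_1$ variables, in the next $a_2$, and so on.

The \emph{merge} $M^{a,b}$ is $R_{a,b}$ regarded as an $R_{a+b}$-$R_{a,b}$-bimodule. The \emph{split} $S^{a,b}$ is the same ring with the two actions exchanged. The bimodule of a web is built from these by stacking and by placing side by side. We write stacking, which is the tensor product over the middle ring, as juxtaposition with the left factor on top. Placing side by side is written $\bx$, and $1$ stands for identity strands.

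It is convenient to attach to each edge labelled $a$ a generic monic polynomial in $t$ of degree $a$. Its coefficients are, up to sign, the elementary symmetric generators of $R_a$. The bimodule of a web is then the ring generated by the coefficients of all edge polynomials, subject to one condition at each vertex: the polynomial of the thick edge is the product of the other two. Over any commutative ring we may cancel a monic polynomial, and divide by it with a unique quotient and remainder. For example, if $L=(t-z)L'$ is the polynomial of an edge labelled $m+1$, then
\begin{equation}\label{eq:root}
R_{1,m}=\bC[z,L']=\bC[L][z]/(L(z)).
\end{equation}
Here adjoining a polynomial means adjoining its coefficients. The ring \eqref{eq:root} is free over $\bC[L]$ on $1,z,\dots,z^m$, and we write $\tr$ for the coefficient of $z^m$.

Let $M_\ba$ be $R$ as an $R_\ba$-$R$-bimodule, and let $S_\ba$ be $R$ as an $R$-$R_\ba$-bimodule. Thus $M_\ba$ merges strands labelled 1 into strands labelled $\ba$. Put $[a]!=\prod_{i=1}^a(1-q^{2i})/(1-q^2)$ and $[\ba]!=\prod_i[a_i]!$. Iterating \eqref{eq:root} gives the digon relation
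\begin{equation}\label{eq:digon}
M_\ba S_\ba\cong[\ba]!\,R_\ba ,
\end{equation}
where the right-hand side is a direct sum of shifted copies of $R_\ba$.

Classically, $R_{a,b}$ is free of finite rank over $R_{a+b}$, and its dual is isomorphic to $R_{a,b}\{-2ab\}$ as an $R_{a,b}$-module. So a web bimodule $N$ is free of finite rank on either side. Let $N^*$ be its dual as a right module. Since our rings are commutative, we may regard $N^*$ as a bimodule with the same top and bottom as $N$. This duality commutes with $\bx$, and we have
\begin{equation}\label{eq:dual}
N_1^*N_2^*\cong(N_1N_2)^*,\qquad (M^{a,b})^*\cong M^{a,b},\qquad (S^{a,b})^*\cong S^{a,b}\{-2ab\}.
\end{equation}
The first isomorphism is natural: it sends $\phi\otimes\psi$ to $n_1\otimes n_2\mapsto\psi(\phi(n_1)n_2)$.

The next lemma says that an exterior power is a ring of common divisors.

\begin{lem}\label{lem:wedge}
Let $Z$ be a commutative $\bC$-algebra, $I\subset Z[t]$ an ideal, and $L$ a generic monic polynomial of degree $m$. Let $J\subset Z[L]$ be generated by the coefficients of the remainders modulo $L$ of the elements of $I$. There is an isomorphism of $Z$-modules
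\[
\Lambda_Z^m\bigl(Z[t]/I\bigr)\cong Z[L]/J,
\]
induced by the one for $I=0$. In the graded case it lowers degrees by $m(m-1)$. For $I=0$, these isomorphisms satisfy
\begin{equation}\label{eq:wedge}
f\wedge\omega=\tr\bigl(f(z)\,\omega\bigr),\qquad f\in Z[t],\quad \omega\in\Lambda^m_ZZ[t].
\end{equation}
\end{lem}

\begin{proof}
Write $L=\prod_j(t-t_j)$. Alternating polynomials are the symmetric multiples of the Vandermonde determinant, so
\[
f_1\wedge\dots\wedge f_m\longmapsto \det\bigl(f_i(t_j)\bigr)\Big/\prod_{i<j}(t_i-t_j)
\]
identifies $\Lambda^m_ZZ[t]$ with $Z[L]$. The right-hand side is also the determinant of the remainders of the $f_i$ modulo $L$, in the basis $t^{m-1},\dots,t,1$.

We must show that $I\wedge\Lambda^{m-1}_ZZ[t]$ corresponds to $J$. It corresponds to an ideal, because the power sums generate $Z[L]$ and $\sum_jt_j^k$ sends $f_1\wedge\dots\wedge f_m$ to $\sum_i f_1\wedge\dots\wedge t^kf_i\wedge\dots\wedge f_m$. The description by remainders shows that this ideal lies in $J$. Taking $f_1\in I$, and for $f_2,\dots,f_m$ all but one of $t^{m-1},\dots,1$, we obtain every generator of $J$ up to sign.

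Finally, expanding the determinant for $f\wedge\omega$ along its first row gives
\[
\sum_{j=1}^{m+1}\frac{f(t_j)\,\omega(t_1,\dots,\widehat{t_j},\dots,t_{m+1})}{\prod_{i\ne j}(t_j-t_i)} .
\]
By Lagrange interpolation this is $\tr(f(z)\omega)$.
\end{proof}

\section{The link homology}\label{sec:homology}

Differentials raise the homological degree by one, and $\langle k\rangle$ raises it by $k$. For a chain map $P\to P'$ we write $[P\to P']$ for the total complex on $P\oplus P'\langle1\rangle$. Homotopy equivalence is denoted by $\simeq$.

For $F,G\in Z[t]$ define the complex
\[
K_Z(F,G)=\Lambda_Z\bigl(Z[t]/(F,G)\bigr),\qquad d\omega=\omega\wedge1,
\]
where $1$ is the class of the constant polynomial in $\Lambda^1$, and $\Lambda^m$ sits in homological degree $m$. This construction commutes with change of the base ring $Z$.

\begin{defn}
Consider a crossing with bottom polynomials $A,B$ of degrees $a,b$ and top polynomials $C,D$ of degrees $b,a$, listed from left to right. Let $Z=\bC[A,B,C,D]/(AB=CD)$ be the ring of the dumbbell web. The complexes of the negative and the positive crossing are
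\[
X^-_{a,b}=K_Z(B,D)\{-2ab\},\qquad X^+_{a,b}=(X^-_{a,b})^*.
\]
\end{defn}

By Lemma~\ref{lem:wedge}, the $m$-th term of $K_Z(B,D)$ is, up to shift, the ring with relations
\[
B=B_0L,\qquad AB_0=CD_0,\qquad D=D_0L,\qquad\text{where }\deg L=m.
\]
This is the bimodule $\Gamma^m$ of the square web whose left and right sides are labelled $a+b-m$ and $m$, for $0\le m\le\min(a,b)$. Its splits are $S^{b-m,m}$ and $S^{b,a-m}$, so $(\Gamma^m)^*\cong\Gamma^m\{2m^2-2ab\}$ by \eqref{eq:dual}. Hence
\begin{equation}\label{eq:terms}
(X^-_{a,b})^m=\Gamma^m\{m(m-1)-2ab\},\qquad (X^+_{a,b})^{-m}=\Gamma^m\{m(m+1)\}.
\end{equation}

\begin{lem}\label{lem:same}
For $a,b\in\{1,2\}$, the complexes $X^\pm_{a,b}$ are isomorphic to those of \cite[Section 4]{MSV}.
\end{lem}

\begin{proof}
The complexes of \cite{MSV} have the terms \eqref{eq:terms} and non-zero differentials. So it suffices to show that the degree zero maps between consecutive terms form a line spanned by our differential. By duality we may assume that the crossing is negative. A map $\Lambda^0\to\Lambda^1$ is determined by an element of degree zero in $\Lambda^1$, that is, by a multiple of $1$. If $a=b=2$, then $\Lambda^1$ is generated by $1$ and $t$. For degree reasons a map $\Lambda^1\to\Lambda^2$ kills $1$ and sends $t$ to a multiple of $t\wedge1$.
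\end{proof}

We will use two symmetries. Exchanging top and bottom takes $X^-_{a,b}$ to $X^-_{b,a}$, by the definition. Exchanging left and right takes $X^-_{a,1}$ to $X^-_{1,a}$, because each is the map $1\mapsto1$ from a dumbbell onto an H-shaped web.

For a labelled braid diagram $\beta$, let $X(\beta)$ be the product of the complexes of its crossings. The Hochschild homology $HH(N)$ of an $R_\ba$-bimodule $N$ is the homology of its Koszul complex. This has one factor $N\{-1,2i-1\}\to N$ for each generator of $R_\ba$ of degree $2i$, the map being the difference of the two actions of that generator. As in \cite{MSV}, $\{k,l\}$ raises the Hochschild degree by $k$ and the $q$-degree by $l$.

From now on $Y$ and $Y'$ denote bounded complexes of finite sums of shifted web bimodules. If the top and bottom labels of $Y$ agree, let $HHH(Y)$ be obtained by applying $HH$ to each term and then taking homology. It is finite-dimensional in each tridegree, so it is determined up to isomorphism by its Poincar\'e series
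\[
p(Y)\in\mathbb{Z}[h^{\pm1},\theta^{\pm1}]((q)).
\]
Here $h$ and $\theta$ record the homological and the Hochschild degree. The series depends only on the homotopy type of $Y$. It lies in an integral domain, so we can cancel factors such as $[\ba]!$.

\begin{defn}
Let $\beta$ have equal top and bottom labels. Let $s_a$ count its strands labelled $a$, and let $n^a_\pm$ count its positive and negative crossings with both strands labelled $a$. Put
\[
\varepsilon=\tfrac12\sum_a a\,(n^a_+-n^a_--s_a),\qquad H(\beta)=HHH(X(\beta))\langle\varepsilon\rangle\{-\varepsilon,-\varepsilon\}.
\]
\end{defn}

The Poincar\'e series of $H(\beta)$ is $\lambda^\varepsilon p(X(\beta))$, where $\lambda=h\theta^{-1}q^{-1}$. If all labels are 1 or 2, then $H$ is the homology $H_{1,2}$ of \cite{MSV}, by Lemma~\ref{lem:same}. The next two sections prove the following.

\begin{thm}\label{thm:main}
Up to isomorphism of triply graded vector spaces, $H(\beta)$ depends only on the labelled oriented link obtained by closing $\beta$. In particular, $H_{1,2}$ is a link invariant.
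\end{thm}

\section{Invariance under the braidlike Reidemeister moves}\label{sec:R}

The plan is to slide the merges $M_\ba$ through the braid, which replaces it by its cable. We often use the following form of Gaussian elimination. In a termwise split short exact sequence of complexes, a contractible subcomplex or quotient can be discarded without changing the homotopy type.

We begin with an auxiliary lemma.

\begin{lem}\label{lem:contract}
Let $A,F,C,D\in Z[t]$ be monic, with $AF=CD$ and $\deg D=\deg A+1$. Then $K_Z(F,D)$ is contractible.
\end{lem}

\begin{proof}
Let $\phi(f)$ be the coefficient of $t^{\deg A}$ in the remainder of $Af$ modulo $D$. Then $\phi$ is $Z$-linear, vanishes on the ideal $(F,D)$, and has $\phi(1)=1$. Contraction with $\phi$ from the right is therefore a null-homotopy of the identity.
\end{proof}

The next lemma is the main step.

\begin{lem}\label{lem:slide}
For all $a,b\ge1$ we have
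\[
(1\bx M^{a,1})\,(X^\pm_{a,b}\bx1)\,(1\bx X^\pm_{1,b})\;\simeq\;X^\pm_{a+1,b}\,(M^{a,1}\bx1).
\]
\end{lem}

\begin{proof}
By \eqref{eq:dual} it is enough to treat negative crossings. We omit the shift $\{-2(a+1)b\}$, which is common to both sides. Name the polynomials on the left-hand side, from bottom to top,
\[
(A,\ t-y,\ B)\ \longrightarrow\ (A,\ B',\ t-z)\ \longrightarrow\ (C,\ D',\ t-z)\ \longrightarrow\ (C,\ D).
\]
Put $F=(t-y)B$ and
\[
Z=\bC[A,y,B,C,D]/(AF=CD),\qquad T=K_Z(F,D),\qquad V=K_Z(B,D).
\]
The right-hand side of the lemma is $V$. It is a quotient of $T$, and $T$ is contractible by Lemma~\ref{lem:contract}. All maps below are $Z$-linear, so they are bimodule maps.

\emph{The left-hand side.} Its term in homological degree zero is the ring with relations $F=(t-z)B'$, $AB'=CD'$ and $D=(t-z)D'$. This ring is $Z'=Z[z]/(F(z),D(z))$. The upper crossing contributes the complex $P=K_{Z'}(B',D')$, and the lower crossing is reduction modulo $B(z)$. So the left-hand side is
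\[
[P\to P/B(z)P].
\]

A monic polynomial $L'$ of degree $m$ divides $B'$ and $D'$ exactly when $L=(t-z)L'$ divides $F$ and $D$. By Lemma~\ref{lem:wedge} and \eqref{eq:root}, we can therefore identify the rings
\[
P^m=T^{m+1}[z]/(L(z)).
\]
By \eqref{eq:wedge}, the map $\tr\colon P^m\to T^{m+1}$ sends $f(z)\omega$ to $f\wedge\omega$, for $f\in Z[t]$ and $\omega\in\Lambda^m_ZZ[t]$. Such elements span $P^m$, so $\tr$ preserves the $q$-degree and commutes with the differentials. Let $Q\subset P$ be its kernel.

\emph{The division.} Over $T^{m+1}$ write $F=LG$, and put
\[
c=G(y),\qquad E=\frac{L-L(y)}{t-y}.
\]
The polynomial $E$ is monic of degree $m$. Since $cL(y)=F(y)=0$, we have $(t-y)B=L\,(G-c)+c\,(L-L(y))$. Dividing by $t-y$ gives
\[
B\equiv cE\pmod L .
\]
Thus $L$ divides $B$ exactly when $c=0$, which means that $V^{m+1}=T^{m+1}/(c)$. Moreover $zB(z)=yB(z)$ in $P^m$, so
\[
B(z)P^m=T^{m+1}B(z)=c\,T^{m+1}E(z).
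\]
As $\tr E(z)=1$, we conclude that
\[
P^m=Q^m\oplus T^{m+1}E(z),\qquad P^m/B(z)P^m=Q^m\oplus V^{m+1}E(z).
\]

\emph{Cancellation.} We have shown that $\tr$ induces a termwise split exact sequence
\[
0\to[Q\xrightarrow{\ =\ }Q]\to[P\to P/B(z)P]\to[T^{>0}\to V^{>0}]\langle-1\rangle\to0 .
\]
The first complex is contractible. Since $T^0=V^0=Z$, the last one is homotopy equivalent to $[T\to V]\langle-1\rangle$. This is homotopy equivalent to $V$, because $T$ is contractible.
\end{proof}

Let $W^\pm_{a,b}$ be the complex of $a$ parallel strands labelled 1 which cross, from left to right, a strand labelled $b$. Since $M_{a+1}=M^{a,1}(M_a\bx1)$, Lemma~\ref{lem:slide} gives by induction
\begin{equation}\label{eq:half}
X^\pm_{a,b}\,(M_a\bx1)\simeq(1\bx M_a)\,W^\pm_{a,b}.
\end{equation}
Apply the left-right symmetry to \eqref{eq:half} for $X^\pm_{b,1}$. It shows that $M_b$ slides through $X^\pm_{1,b}$ in the same way, and hence through each crossing of $W^\pm_{a,b}$. So for any diagram $\beta$ with bottom labels $\ba$ and top labels $\bb$ we have
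\begin{equation}\label{eq:cable}
X(\beta)\,M_\ba\simeq M_\bb\,X(\beta^c).
\end{equation}
Here the cable $\beta^c$ has $a$ parallel strands labelled 1 in place of each strand labelled $a$.

It remains to treat the label 1. On two strands, let $x,y$ be the bottom variables and $x',y'$ the top ones. Put $u=x-x'=y'-y$ and $v=y-x'$. The dumbbell is $U=S_2M_2=\bC[x,u,v]/(uv)$, the identity is $R=U/(u)$, and
\begin{equation}\label{eq:thin}
X^-_{1,1}=[U\xrightarrow{1\mapsto1}R]\{-2\},\qquad X^+_{1,1}\cong[R\{2\}\xrightarrow{1\mapsto v}U]\langle-1\rangle .
\end{equation}
The second map is forced up to a scalar, since its image is killed by $u$.

\begin{lem}\label{lem:thin}
Let $\tau$ be a braid diagram on $n$ strands labelled $1$. Then $M_nX(\tau)\simeq M_n$, and the homotopy type of $X(\tau)$ depends only on the braid represented by $\tau$.
\end{lem}

\begin{proof}
As an $R_2$-$R$-bimodule, $U=R\oplus uR$. Hence $M_2X^-_{1,1}\simeq uR\{-2\}\cong M_2$, and dually $M_2X^+_{1,1}\simeq M_2$. The first claim follows, since $M_n$ factors through the merge of any two adjacent strands.

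For the second claim we check the braid relations. Distant crossings clearly commute. Both $X^+_{1,1}X^-_{1,1}$ and $X^-_{1,1}X^+_{1,1}$ have the form
\[
U\to R\oplus UU\{-2\}\to U\{-2\}.
\]
The component in $UU$ of the first map sends $1$ to the difference $w$ of a middle and an outer variable. The second map sends $1\in UU$ to $\pm1$. By \eqref{eq:root}, $UU$ is free over $U$ on $1$ and $w$. Gaussian elimination leaves only $R$, which proves R2.

On three strands write $X_i$ and $U_i$ for $X^-_{1,1}$ and $U$ in positions $i,i+1$. Lemma~\ref{lem:slide} for $a=b=1$, and its image under both symmetries, read
\[
(1\bx M_2)X_1X_2\simeq X^-_{2,1}(M_2\bx1),\qquad X_1X_2(S_2\bx1)\simeq(1\bx S_2)X^-_{2,1}.
\]
Together they give $U_2X_1X_2\simeq X_1X_2U_1$. We finish as one does for spherical twists~\cite{ST}. By R2, conjugation by $X_1X_2$ is a triangulated autoequivalence of the homotopy category of graded $R$-bimodules. It fixes $R$ and takes $U_1$ to $U_2$. A non-zero map $U_i\to R$ of degree zero is unique up to a scalar, so by \eqref{eq:thin} this autoequivalence takes $X_1$ to $X_2$. That is, $X_1X_2X_1\simeq X_2X_1X_2$.
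\end{proof}

If $\beta$ has top and bottom labels $\ba$, then \eqref{eq:digon} and \eqref{eq:cable} give
\[
[\ba]!\;p(X(\beta))=p\bigl(X(\beta)M_\ba S_\ba\bigr)=p\bigl(M_\ba X(\beta^c)S_\ba\bigr).
\]
Isotopic braids have isotopic cables. By Lemma~\ref{lem:thin}, $p(X(\beta))$ is therefore invariant under the braid relations.

\section{Invariance under the Markov moves}\label{sec:Markov}

\subsection{The first Markov move}

Let $N$ be the bimodule of a web from $\ba$ to $\bb$, and $N'$ that of a web from $\bb$ to $\ba$. They are free on either side, so both $HH(NN')$ and $HH(N'N)$ are naturally isomorphic to $\mathrm{Tor}^{R_\ba\otimes R_\bb}(N,N')$. In both cases $\mathrm{Tor}_j$ is placed in Hochschild degree $-j$, with its $q$-degree lowered by $j$. By naturality,
\begin{equation}\label{eq:trace}
p(YY')=p(Y'Y).
\end{equation}

\subsection{The second Markov move}

Put $\lambda_+=1$ and $\lambda_-=\lambda$.

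\begin{lem}\label{lem:markov}
Suppose that the top and bottom labels of $Y$ agree and that the last one is $a$. Then
\[
p\bigl((Y\bx1)(1\bx X^\pm_{a,a})\bigr)=\lambda_\pm^a\,p(Y).
\]
\end{lem}

\begin{proof}
\emph{The case $a=1$.} Let $N$ be a term of $X^\pm_{1,1}$. We need the Koszul homology of $Y^i\otimes_{\bC[x']}N$ with respect to the differences which close the strands of $Y$, together with $y'-y=u$. This depends only on $N$ as a module over $\bC[x,x']=\bC[x,u]$, and it is an additive functor of that module. Over this ring
\[
U=\bC[x,u]\oplus v\,\bC[x,v],\qquad R=\bC[x]\oplus v\,\bC[x,v].
\]
Cancelling $v\,\bC[x,v]$ in \eqref{eq:thin}, we may thus replace
\[
X^+_{1,1}\ \text{ by }\ \bC[x,u],\qquad X^-_{1,1}\ \text{ by }\ \bigl[\bC[x,u]\to\bC[x]\bigr]\{-2\}.
\]

For $N=\bC[x,u]$, the element $u$ acts injectively on $Y^i\otimes_{\bC[x']}N$ with cokernel $Y^i$. The Koszul homology is then $HH(Y^i)$, naturally in $Y^i$. This settles the positive crossing.

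For $N=\bC[x]$, the element $u$ acts as zero, and we get $HH(Y^i)\oplus HH(Y^i)\{-1,1\}$. The negative crossing therefore gives the complex
\[
\bigl[HH(Y)\to HH(Y)\oplus HH(Y)\{-1,1\}\bigr]\{0,-2\},
\]
in which the first component of the map is the identity. Eliminating it leaves $HH(Y)\langle1\rangle\{-1,-1\}$, as required.

\emph{The cabled curl.} Fix a sign. From here on all crossings, including the generators $\sigma_i$, have this sign, and we omit identity strands. Let $\kappa_a$ be the cable of a crossing of two strands labelled $a$. We claim that there is a braid $\tau_a$ on $a$ strands such that
\begin{equation}\label{eq:curl}
p\bigl(Y'X(\kappa_a)\bigr)=\lambda_\pm^a\,p\bigl(Y'X(\tau_a)\bigr)
\end{equation}
whenever the last $a$ strands of $Y'$ are the first $a$ strands of $\kappa_a$. For $a=1$ we have just proved this. For $a=2$ it follows from the moves
\[
\kappa_2=\sigma_2\sigma_1\sigma_3\sigma_2\ \leadsto\ \sigma_2\sigma_1\sigma_2=\sigma_1\sigma_2\sigma_1\ \leadsto\ \sigma_1^2=\tau_2 .
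\]
In general, $\sigma_{2a-1}$ occurs once in $\kappa_a$. By \eqref{eq:trace} and the case $a=1$, deleting it together with the last strand produces the factor $\lambda_\pm$. What remains is the braid
\[
(\sigma_{a-1}\cdots\sigma_1)\,(1\bx\kappa_{a-1})\,(\sigma_1\cdots\sigma_{a-1}).
\]
Indeed, the two braids induce the same permutation, all their crossings have one sign, and in each of them any two strands cross at most once. By Lemma~\ref{lem:thin} and \eqref{eq:trace}, the outer factors can be absorbed into $Y'$, and \eqref{eq:curl} follows by induction.

\emph{The general case.} Write $M_l,S_l$ for $M_a,S_a$ placed at the left position of the crossing, and $M_r$ for $M_a$ at the right position. Note that $M_r$ commutes with $Y$ and with $S_l$. Then
\begin{align*}
[a]!\;p(YX^\pm_{a,a})
&=p(YX^\pm_{a,a}M_lS_l) &&\text{by \eqref{eq:digon}}\\
&=p(YM_rW^\pm_{a,a}S_l) &&\text{by \eqref{eq:half}}\\
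&=p(S_lYW^\pm_{a,a}M_r) &&\text{by \eqref{eq:trace}}\\
&=p\bigl(S_lYM_lX(\kappa_a)\bigr) &&\text{by \eqref{eq:cable}}\\
&=\lambda_\pm^a\,p\bigl(S_lYM_lX(\tau_a)\bigr) &&\text{by \eqref{eq:curl}}\\
&=\lambda_\pm^a\,p(S_lYM_l) &&\text{by Lemma~\ref{lem:thin}}\\
&=\lambda_\pm^a\,[a]!\;p(Y) &&\text{by \eqref{eq:trace} and \eqref{eq:digon}.}
\end{align*}
Cancelling $[a]!$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Markov's theorem, two labelled braid diagrams with isotopic labelled closures are related by braid relations, moves $\beta\beta'\leftrightarrow\beta'\beta$, and stabilizations and their inverses. In a stabilization the new strand takes the label $a$ of the last strand.

The first two kinds of move preserve $\varepsilon$. They also preserve $p(X(\beta))$, by Section~\ref{sec:R} and \eqref{eq:trace}. By Lemma~\ref{lem:markov}, a positive stabilization changes neither quantity, while a negative one lowers $\varepsilon$ by $a$ and multiplies $p(X(\beta))$ by $\lambda^a$. So the Poincar\'e series $\lambda^\varepsilon p(X(\beta))$ is an invariant of the labelled link, and it determines $H(\beta)$ up to isomorphism.
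\end{proof}

\end{document}
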